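\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand\HH{\mathbb H}
\newcommand\Q{\mathbb Q}
\newcommand\OO{\mathcal O}
\newcommand\tC{\widetilde C}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\Num{Num}
\DeclareMathOperator\dv{div}

\begin{document}

\title{Negative Shimura curves and holomorphic one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bauer, Harbourne,
Knutsen, K\"uronya, M\"uller-Stach, Roulleau and Szemberg that a compact Hilbert
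modular surface carries only finitely many negative Shimura curves, including
its explicit bounds. Miyaoka's orbibundle inequality is replaced by a computation
with one extension of line bundles, whose sections are holomorphic one-forms.
The bounds improve slightly: $C^2\ge-6c_2$ becomes $C^2\ge-4c_2$, and in the genus
bound the $\delta$-invariant is replaced by the number of singular points.
\end{abstract}

\section{Introduction}

This note concerns negative curves, that is, reduced and irreducible curves $C$
with $C^2<0$, on smooth complex projective surfaces. Much of the interest in them
comes from the following problem.

\begin{conjecture}[Bounded Negativity Conjecture]
On a fixed smooth complex projective surface, the self-intersection numbers of
the negative curves take only finitely many values.
\end{conjecture}

Shimura curves on a compact Hilbert modular surface are a natural test. A smooth
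one of genus $g$ has self-intersection $2-2g$, and Hecke correspondences turn one
Shimura curve into infinitely many. Bauer, Harbourne, Knutsen, K\"uronya,
M\"uller-Stach, Roulleau and Szemberg showed that no counterexample arises in this
way \cite[Proposition~3.5 and Corollary~3.6]{BHK}. We prove their theorem in the
following form.

\begin{theorem}\label{main}
Let $X$ be a smooth compact Hilbert modular surface and put $c_2=c_2(X)$. Let
$C\subset X$ be a Shimura curve of geometric genus $g$ with $k$ singular points,
and put $\delta=p_a(C)-g$, so that $k\le\delta$. Then
\[
 g\le 1+c_2+\sqrt{c_2^2+c_2k}\qquad\text{and}\qquad C^2\ge-4c_2 .
\]
If $\delta\ge3c_2$, then $C^2\ge0$. Only finitely many Shimura curves on $X$ are
negative.
\end{theorem}

The statement in \cite{BHK} has $\delta$ in place of $k$ and $-6c_2$ in place of
$-4c_2$. It is deduced there from Miyaoka's orbibundle inequality
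\cite[Theorem~1.3]{Mi08}, which carries the whole difficulty. That inequality is
proved by building a bundle of logarithmic forms on a Kawamata covering of a log
resolution, modifying this bundle according to a relative Zariski decomposition of
its determinant, and applying the Miyaoka--Yau--Sakai inequality; see also the
account in \cite{Sab}. M\"oller and Toledo \cite{MT} and Koziarz and Maubon
\cite{KM} later derived the finiteness statement from equidistribution. Their
method also covers ball quotients, but it rests on Ratner's theory and does not
give the explicit bounds.

It is natural to ask how much of this machinery the theorem requires. Our proof
uses only standard facts on surfaces: resolution of singularities, Riemann--Roch,
Serre duality, the Hodge index theorem, and the closedness of holomorphic
one-forms.

In Section~\ref{sect-forms} we prove an inequality for extensions of line bundles
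contained in a cotangent bundle. The argument is Miyaoka's from 1977
(\cite{Mi77}, see also \cite[VII.4]{BHPV}) and uses a lemma of Bogomolov
\cite{Bog}. The case we need takes about a page, and we give it in full.

In Section~\ref{sect-shimura} we prove Theorem~\ref{main}. The idea of giving $C$
a fractional weight $\alpha$ and then optimizing is taken from \cite{Mi08};
compare also \cite{Lan}. The new point is the choice of sheaf. We blow up each
singular point of $C$ once, and allow forms pulled back from $X$ to have poles of
the \emph{same} order $\alpha<1$ along the exceptional curves and in the conormal
direction of the proper transform. The determinant is then nef from the start,
simply because a singular point has multiplicity at least two. Moreover the forms
are holomorphic on every smooth cover on which they are defined. This removes the
Zariski decomposition and the attendant modification of the bundle, the Kawamata
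covering, and all logarithmic forms.

Section~\ref{sect-endo} is independent of the rest. It recalls Nakayama's argument
\cite{Nak}, which gives the result of \cite{BHK} on endomorphisms without any
classification of surfaces.

\section{An inequality for sheaves of one-forms}\label{sect-forms}

All surfaces are smooth, connected and projective over $\mathbb C$. A \emph{cover}
of a surface $Z$ is a surjective morphism from a surface to $Z$; it may contract
curves. Every finite extension of $\mathbb C(Z)$ is the function field of a cover:
normalize $Z$ in it and resolve the singularities.

\begin{proposition}\label{prop-forms}
Let $Z$ be a surface and let $E\subset\Omega^1_Z$ be a subsheaf that fits into an
exact sequence
\[
 0\to\OO_Z(U)\to E\to\OO_Z(V)\to0 .
\]
If $H=U+V$ is nef and $U\cdot V\ge0$, then $U^2+V^2\le U\cdot V$.
\end{proposition}

\begin{proof}
Suppose not. Then $H^2>3\,U\cdot V\ge0$. The bundle $W_n=(\Sym^{3n}E)(-nH)$ has a
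filtration with quotients $\OO_Z\bigl((j-n)U+(2n-j)V\bigr)$ for $0\le j\le3n$.
Riemann--Roch for these line bundles gives
\begin{align*}
 \chi(W_n)&=\frac{n^3}{2}\int_0^3\bigl((t-1)U+(2-t)V\bigr)^2\,dt+O(n^2)\\
          &=\frac{3n^3}{2}\,(U^2+V^2-U\cdot V)+O(n^2).
\end{align*}
So $h^0(W_n)>0$ or $h^2(W_n)>0$ for large $n$. By Serre duality and
$E^\vee\cong E(-H)$, this means that $(\Sym^{3n}E)(-D)$ has a non-zero section for
$D=nH$ or for $D=2nH-K_Z$. For large $n$ both divisors satisfy
$D\cdot H>3n\,U\cdot V$, contrary to the next lemma.
\end{proof}

\begin{lemma}
Under the hypotheses of Proposition~\ref{prop-forms}, if $N\ge1$ and
$(\Sym^NE)(-D)$ has a non-zero section, then $D\cdot H\le N\,U\cdot V$.
\end{lemma}

\begin{proof}
For a non-zero rational section $s$ of a vector bundle, let $\dv(s)$ be the divisor
whose coefficient along a curve is the least order of the coordinates of $s$ in a
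local frame. We are given a rational section $s$ of $\Sym^NE$ with $\dv(s)\ge D$.
It is a binary form of degree $N$ over $\mathbb C(Z)$.

The pull-back of $E$ to a cover is again a sheaf of holomorphic one-forms, the
pull-back of $H$ is nef, and all intersection numbers are multiplied by the degree.
We may therefore assume that the binary form splits as $s=\eta_1\cdots\eta_N$, with
rational sections $\eta_i$ of $E$. Put $D_i=\dv(\eta_i)$, computed in $E$. Gauss's
lemma gives $\sum D_i=\dv(s)\ge D$. As $H$ is nef, it suffices to show that
$D_i\cdot H\le U\cdot V$.

Now $\eta_i$ is a regular section of $E(-D_i)$ with isolated zeros, so
\[
 0\le c_2(E(-D_i))=(U-D_i)\cdot(V-D_i)=U\cdot V-D_i\cdot H+D_i^2 .
\]
If $D_i\cdot H>U\cdot V$, then $D_i^2>0$ and $D_i\cdot H>0$. The second inequality
gives $h^0(K_Z-nD_i)=0$ for large $n$, and the first then shows by Riemann--Roch
that $D_i$ is big. Since $\OO_Z(D_i)\cdot\eta_i\subset E\subset\Omega^1_Z$, the
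following lemma rules this out.
\end{proof}

\begin{lemma}[Bogomolov]
Let $\eta\neq0$ be a rational one-form and $D$ a divisor on a surface $Z$ such that
$\OO_Z(D)\cdot\eta\subset\Omega^1_Z$. Then $D$ is not big.
\end{lemma}

\begin{proof}
If $D$ is big, then for some $n$ there are non-zero rational functions
$f_0,f_1,f_2\in H^0(\OO_Z(nD))$ with $f_1/f_0$ and $f_2/f_0$ algebraically
independent. Pass to a cover on which $f_i=\varphi_i^n$. The $\varphi_i$ are
sections of the pull-back of $\OO_Z(D)$, so the forms $\varphi_i\eta$ are
holomorphic, and hence closed. Therefore
\[
 0=d(\varphi_i\eta)=d(\varphi_i/\varphi_0)\wedge\varphi_0\eta\qquad(i=1,2).
\]
It follows that $d(\varphi_1/\varphi_0)\wedge d(\varphi_2/\varphi_0)=0$, which
contradicts algebraic independence.
\end{proof}

\section{Shimura curves on compact Hilbert modular surfaces}\label{sect-shimura}

\subsection{Singularities and intersection numbers}

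A smooth compact Hilbert modular surface has the form
$X=\Gamma\backslash(\HH\times\HH)$, where $\Gamma\subset\PSL_2(\mathbb R)^2$ is an
irreducible, cocompact, torsion-free lattice coming from a quaternion algebra. The
preimage in $\HH\times\HH$ of a Shimura curve $C\subset X$ is a union of graphs
\[
 \{(z,\gamma z):z\in\HH\},\qquad\gamma\in\PSL_2(\mathbb R).
\]
Indeed $C$ is totally geodesic, and the only other totally geodesic holomorphic
discs are the fibres of the two projections, whose images in $X$ are dense (compare
\cite[Section~1]{MT}). We use nothing about $X$ and $C$ beyond this description.

The forms $dz_1$ and $dz_2$ span line bundles $L_1$ and $L_2$ on $X$ with
$\Omega^1_X=L_1\oplus L_2$. The class $c_1(L_i)$ is represented by a positive
multiple of the hyperbolic area form of the $i$-th factor. Hence $K_X=L_1+L_2$ is
ample, and
\[
 L_1^2=L_2^2=0,\qquad L_1\cdot L_2=c_2>0 .
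\]

An automorphism of $\HH$ is determined by its value and derivative at one point.
So the branches of $C$ are smooth and pairwise transversal, and if
$m_1,\dots,m_k\ge2$ are the multiplicities of the singular points, then
$\delta=\sum\binom{m_j}{2}$. Both $z_1$ and $z_2$ are coordinates on each graph.
Restriction of forms therefore identifies the pull-back of each $L_i$ to the
normalization of $C$ with its canonical bundle. Writing $h=g-1$ and using the
adjunction formula $K_X\cdot C+C^2=2h+2\delta$, we obtain the familiar
proportionality relations
\begin{equation}\label{eq-prop}
 L_i\cdot C=2h,\qquad K_X\cdot C=4h>0,\qquad C^2=2\delta-2h .
\end{equation}

\subsection{One-forms with fractional poles}

All assertions of Theorem~\ref{main} will follow from one inequality.

\begin{proposition}\label{prop-key}
Every Shimura curve on $X$ satisfies $h^2\le c_2\,(2h+k)$.
\end{proposition}

\begin{proof}
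Let $\sigma:Y\to X$ be the blow-up of the $k$ singular points of $C$, with
exceptional divisor $F=F_1+\dots+F_k$. The proper transform $\tC$ is smooth and
transversal to $F$. With $m=\sum m_j$ we have
\[
 F^2=-k,\qquad \tC\cdot F=m,\qquad \tC^2=C^2-\sum m_j^2=-2h-m .
\]
We keep the notation $L_i$ for pull-backs. Fix a rational number $0<\alpha<1$ and
consider the $\Q$-divisor classes
\[
 U=L_1+\alpha F,\qquad V=L_2+\alpha(\tC+F).
\]
Their intersection numbers are
\[
 U^2=-\alpha^2k,\quad
 V^2=4\alpha h+\alpha^2(m-k-2h),\quad
 U\cdot V=c_2+2\alpha h+\alpha^2(m-k)>0 .
\]
The sum $U+V=\sigma^*K_X+\alpha(\tC+2F)$ is nef: it has degree
$\alpha(m_j-2)\ge0$ on $F_j$, degree $4h+\alpha(m-2h)>0$ on $\tC$, and non-negative
degree on every other curve because $\sigma^*K_X$ is nef.

Choose a cover $\pi:Z\to Y$ on which the divisors $A=\alpha\,\pi^*\tC$ and
$B=\alpha\,\pi^*F$ are integral. To get one, take local equations of $\tC$ and $F$
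on finitely many affine open sets covering $Y$, and adjoin their $n$-th roots to
$\mathbb C(Y)$, where $n$ is the denominator of $\alpha$. We shall construct an
extension of $\pi^*V$ by $\pi^*U$ inside $\Omega^1_Z$.

Let $G=\pi^*\sigma^*\Omega^1_X=L_1\oplus L_2$, a subsheaf of $\Omega^1_Z$. As
$A\le\pi^*\tC$, the scheme $A$ maps to $\tC$; let $M$ be the pull-back of
$\Omega^1_{\tC}$ to $A$. Restriction of forms from $Y$ to $\tC$ induces a map
$G\to M$, under which $L_1|_A\cong M$. Its kernel $G'$ therefore meets $L_1$ in
$L_1(-A)$ and projects onto $L_2$. Thus $E=G'(A+B)$ is a sheaf of rational one-forms
on $Z$ with an exact sequence
\[
 0\to L_1(B)\to E\to L_2(A+B)\to0 ,
\]
whose outer terms have classes $\pi^*U$ and $\pi^*V$.

We claim that $E\subset\Omega^1_Z$. Near any point $q\in Y$ there are analytic
coordinates $u,v$ and exponents $a,b\in\{0,1\}$ such that $F$ has equation $u^a$,
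the curve $\tC$ has equation $v^b$, and $\sigma^*\Omega^1_X$ has basis $du$,
$u^a\,dv$. This is clear if $q\notin F$. If $q\in F$, take coordinates $x,y$
centred at $\sigma(q)$ in which $q$ is the tangent direction of $\{y=0\}$, choosing
$\{y=0\}$ to be a branch of $C$ if $q\in\tC$, and put $x=u$, $y=uv$.

Since $A$ and $B$ are integral, $u^a$ and $v^b$ have holomorphic $n$-th roots near
each point of $Z$ above $q$, and $v^{b\alpha}$ and $u^{a\alpha}$ are equations of
$A$ and $B$ there. When $b=1$, restriction to $\tC$ kills $u^a\,dv$ and sends $du$
to a generator. So in all cases $G'$ has basis $v^{b\alpha}\,du$, $u^a\,dv$.
Dividing by $u^{a\alpha}v^{b\alpha}$, we find that $E$ has basis
\[
 u^{-a\alpha}\,du=\frac{d(u^{1-a\alpha})}{1-a\alpha},\qquad
 u^{a(1-\alpha)}v^{-b\alpha}\,dv
   =u^{a(1-\alpha)}\,\frac{d(v^{1-b\alpha})}{1-b\alpha}.
\]
Both forms are holomorphic on $Z$ because $\alpha<1$. This proves the claim.

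Proposition~\ref{prop-forms} now applies to $E$. After division by $\deg\pi$ it
gives
\[
 0\le U\cdot V-U^2-V^2=c_2-2\alpha h+\alpha^2(2h+k),
\]
and the choice $\alpha=h/(2h+k)$ yields the assertion.
\end{proof}

\begin{remark}
With logarithmic poles along $F$, as in \cite{Mi08}, the determinant would be
$\sigma^*K_X+\alpha\tC+2F$. Its degree on $F_j$ is $\alpha m_j-2$, which is negative
at every node, and this is what calls for a Zariski decomposition. For the sheaf
above the degree is $\alpha(m_j-2)$.
\end{remark}

\subsection{Finiteness of negative Shimura curves}

\begin{proof}[Proof of Theorem~\ref{main}]
Solving the inequality of Proposition~\ref{prop-key} for $h$ gives the genus bound.

If $h\le2c_2$, then $C^2=2\delta-2h\ge-4c_2$. If $h>2c_2$, then
$\delta\ge k\ge h(h-2c_2)/c_2\ge h-2c_2$, and again $C^2\ge-4c_2$.

Suppose that $C^2<0$. Then $k\le\delta<h$ by \eqref{eq-prop}, so
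Proposition~\ref{prop-key} gives $h^2<3c_2h$. Hence $\delta<h<3c_2$ and
$0<K_X\cdot C<12c_2$.

By the Hodge index theorem, the quadratic form $2(K_X\cdot D)^2/K_X^2-D^2$ is
positive definite on $\Num(X)\otimes\mathbb R$. We have just bounded it on the
negative Shimura curves, so these lie in finitely many numerical classes. Each such
class contains only one irreducible curve, since distinct irreducible curves
intersect non-negatively.
\end{proof}

\begin{corollary}
The smooth Shimura curves on $X$ are finite in number, and each has genus at most
$1+2c_2$.
\end{corollary}

\begin{proof}
Such a curve has $k=\delta=0$, and $C^2=-2h<0$ by \eqref{eq-prop}.
\end{proof}

\begin{remark}
The proofs of Proposition~\ref{prop-key} and of the bound $C^2\ge-4c_2$ apply to any
reduced union $C$ of Shimura curves of genera $g_i$. One puts $h=\sum(g_i-1)$ and
$\delta=\sum\binom{m_j}2$, and checks nefness on each component of $\tC$.
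Compactness of $X$, on the other hand, is used throughout. For surfaces with cusps,
which are the subject of \cite[Remark~3.7]{BHK}, we refer to \cite{MT} and
\cite{Sam}.
\end{remark}

\section{Surfaces with a non-invertible endomorphism}\label{sect-endo}

In \cite[Proposition~2.1]{BHK}, bounded negativity for these surfaces is derived
from their classification. A stronger statement has a direct proof. Both the
statement and the argument are Nakayama's \cite{Nak}, and we include them only for
completeness.

\begin{proposition}[Nakayama]
A surface $X$ with a surjective endomorphism $f$ that is not an isomorphism has
finitely many negative curves.
\end{proposition}

\begin{proof}
Let $d=\deg f$. On the finite-dimensional space $\Num(X)\otimes\Q$ we have
$f_*f^*=d$, hence also $f^*f_*=d$. In particular $f$ contracts no curve, so it is
finite and $d\ge2$.

Let $C$ be a negative curve and write $f^*f(C)=aC+R$, where $a$ is the ramification
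index along $C$ and $R\ge0$ does not contain $C$. Since $f^*f_*=d$, we have
$R\equiv\lambda C$ for some $\lambda\in\Q$. Intersecting with an ample class gives
$\lambda\ge0$, and intersecting with $C$ gives $\lambda\le0$. Thus $R=0$, so
$f^{-1}(f(C))=C$ and $d\,f(C)^2=a^2C^2$.

It follows that $f$ maps the set of negative curves injectively to itself, and that
it divides the self-intersection by $d$ whenever $a=1$. A non-zero integer cannot be
divided by $d$ indefinitely, so every forward orbit visits the finite set of
ramified curves infinitely often. By injectivity, every negative curve lies on a
finite cycle through that set, and there are finitely many such cycles.
\end{proof}

\end{document}
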